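\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}

\title{A simple worst-case fully-dynamic-to-incremental reduction\\ via staggered copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em incremental} algorithm handles insertions, and a {\em fully dynamic} one handles deletions too. Peng and Rubinstein showed that, when the order of deletions is known, the first kind can be turned into the second with an $O(\log^2 T)$ overhead in worst case update time, where $T$ is the number of updates. Their amortized reduction is short, but their worst case reduction needs threads, epochs and a versioned memory. Is this machinery needed?

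We give a proof without it, in two steps:
\begin{itemize}
\item Run $O(\log T)$ independent copies of the amortized reduction on staggered schedules. Give each a fixed budget per update, and let it fall behind when the budget runs out.
\item By the pigeonhole principle, some copy is always up to date. That copy answers the queries.
\end{itemize}
The reduction is deterministic and preserves the query time. The same proof replaces $T$ by any bound on the number of elements present at once, such as the width of a sliding window.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A dynamic algorithm answers queries about a set that changes by one element at a time. Insertions are often much easier to support than deletions. One kind of deletion is always easy, however: the element inserted last can be removed by undoing its insertion. In the {\em deletions-look-ahead} model, the algorithm knows in which order the current elements will leave, so it can try to insert them in the opposite order.

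Peng and Rubinstein~\cite{PR23} give two reductions based on this idea. The first undoes and redoes about $2^j$ insertions once every $2^j$ updates, and has logarithmic amortized overhead. The second, their main theorem, has a worst case guarantee. It prepares each rebuild before it is due, while some of the relevant elements have yet to arrive. This calls for one thread per scale, a sequence of shrinking epochs inside each thread, and a memory through which threads read each other's versions of the data structure. It is natural to ask

\begin{center}
\textit{Can the amortized reduction itself deliver the worst case guarantee?}
\end{center}

It can, if we run several copies of it whose expensive steps fall at different times.

\begin{theorem}[Reduction, worst case to worst case]
\label{thm:main}
Let $n \geq 2$ be a known upper bound on the number of elements present at any one time. Every incremental algorithm with worst case update time $\Gamma_u$ and query time $\Gamma_q$ yields a deletions-look-ahead algorithm with worst case update time $O(\Gamma_u \log^2 n)$ and query time $\Gamma_q$.
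\end{theorem}

Taking $n$ to be the total number of updates $T$ gives Theorem 1.1 of~\cite{PR23}.

The proof consists of two short lemmas. Section~\ref{sec:amortized} analyses one copy, whose rebuilds come in $O(\log n)$ sizes. Section~\ref{sec:worst} staggers the copies so that each size rules out at most one copy at a time, and takes more copies than there are sizes. Nothing is prepared in advance, and no copy reads the state of another. The only outside result we use is that the $r$-th smallest of $N$ items can be found deterministically in $O(N)$ worst case time by comparisons~\cite{BFPRT73}.

The last two sections are not needed for the proof. Section~\ref{sec:application} applies the theorem to sliding windows, and Section~\ref{sec:impossible} shows that a reduction of this kind cannot use many fewer copies.

\paragraph{Related work}
Rebuilding at geometric scales goes back to Bentley and Saxe~\cite{BS80}. Dobkin and Suri~\cite{DS91} used it with known deletion times, and Smid~\cite{Smi90} obtained worst case bounds in that setting for decomposable problems. The amortized reduction is due to Chan~\cite{Cha12} for known deletion times, and to Peng and Rubinstein~\cite{PR23} for known deletion order. Our Algorithm~\ref{algo:copy} is a small variant of their Algorithm~1. Later work extends the reduction to predicted deletions, either by building on the worst case analysis of~\cite{PR23}, as in~\cite{BFNP24}, or with bounds on total work~\cite{LS24}. For the offline model, \cite[Appendix C]{DPW22} obtains worst case bounds when the incremental structure is fully persistent.

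De-amortization by copies is also an established idea. Two phase-shifted copies are the standard way to hide a periodic rebuild at a single scale (see e.g.~\cite[Appendix B]{BNS19}). Closest to our proof is the work of Bernstein, Forster and Henzinger~\cite{BFH19}. They run logarithmically many independent copies of a randomized algorithm, each with a queue of pending updates and a fixed budget, and show that with high probability some queue is empty. We borrow this arrangement, along with the argument that looks back to the last time a queue was empty. Kiss~\cite{Kis22}, building on~\cite{NS17,BBG22}, gives a deterministic transformation for batch-dynamic algorithms that keeps logarithmically many outputs, one of which is valid at any time. As black boxes, these two transformations lose factors of $\log^2$ and $\log^3$ on top of the algorithm they start from, which is too much for Theorem~\ref{thm:main}. Our contribution is the explicit staggering in Section~\ref{sec:worst} and its analysis. It is deterministic and loses only one logarithmic factor over the amortized bound.

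\paragraph{Notation}
We write $[a:b]=\{a,\ldots,b\}$. The set starts empty, and $E_t$ denotes its contents after update $t$. An item that is inserted again counts as a new element. Following~\cite{PR23}, an element is {\em younger} than another if it will be deleted first; elements that are never deleted come last, in a fixed order. Thus a deletion always removes the youngest element. The look-ahead assumption is that two current elements can be compared in constant time.

We work in the RAM model. The insertion procedure of the incremental algorithm is called {\sc Insert}. Each call records the old contents of the cells it writes, so calls can be {\em undone}, latest first, in $O(\Gamma_u)$ time each. Queries are taken to be read-only; a query that writes is undone as soon as it is answered, at a constant factor in its cost. An {\em operation} is one {\sc Insert}, one undo, or a constant amount of other work. Every operation takes $O(\Gamma_u)$ time.

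Finally, let $m=\lceil \log_2 n\rceil$, and let $k(x)$ be the largest $j\in[0:m]$ such that $2^j$ divides $x$.

\section{Reduction -- One copy, amortized time}
\label{sec:amortized}

A copy has two parameters, an odd number $p\geq 1$ and an offset $c\in[0:p-1]$. It handles update $t$ in its {\em step} $t$, which has {\em level} $k(pt-c)$. Since $p$ is invertible modulo $2^j$,
\begin{equation}
\label{eq:schedule}
\text{for each $j\in[0:m]$, any $2^j$ consecutive steps include exactly one of level at least $j$.}
\end{equation}

The copy owns one instance of the incremental algorithm. It keeps the elements in buckets $B_m,\ldots,B_0$, which are inserted into the instance in this order. A step of level $k$ rebuilds $B_k,\ldots,B_0$; see Algorithm~\ref{algo:copy}.

\begin{algorithm}[!htbp]
\caption{Reduction -- One copy, {\sc Copy}$(p,c)$}
\label{algo:copy}
\begin{algorithmic}[1]
\State $B_j\leftarrow\emptyset$ for all $j\in[0:m]$
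\For{$t=1,2,\ldots$} \Comment{Step $t$}
\State $k\leftarrow k(pt-c)$
\State $A\leftarrow B_0\cup\cdots\cup B_k$, and undo the last $|A|$ insertions \label{line:undo}
\State Apply update $t$ to the set $A$ \label{line:update}
\For{$j=k,k-1,\ldots,0$}
\State $B_j\leftarrow A$ without its $2^j-1$ youngest elements \Comment{Empty if $|A|<2^j$} \label{line:split}
\State $A\leftarrow A\setminus B_j$
\State {\sc Insert} the elements of $B_j$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:copy}
There is an absolute constant $C$ such that, for every step $t$ of {\sc Copy}$(p,c)$:
\begin{itemize}
\item after the step, the buckets partition $E_t$, and the instance is in the state obtained by inserting $B_m,\ldots,B_0$ in this order;
\item if the step has level $k$, it takes at most $C\cdot 2^k$ operations.
\end{itemize}
\end{lemma}

\begin{proof}
Let step $t$ have level $k$, and assume the first claim for earlier steps. For $j\in[k+1:m]$, let $s_j<t$ be the last step of level at least $j$, or $0$ if there is none. Steps $s_j+1,\ldots,t$ all have level below $j$, so \eqref{eq:schedule} gives
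\[
t-s_j<2^j .
\]

For the first claim, Line~\ref{line:undo} undoes exactly the insertions of $B_0,\ldots,B_k$, and the inner loop ends with $A$ empty. So we only have to check that Line~\ref{line:update} is possible, that is, update $t$ does not delete an element $e\in B_j$ with $j>k$. Such an $e$ was placed in $B_j$ in step $s_j$, when $2^j-1$ younger elements were kept in $A$. All of them must be deleted before $e$. Hence $e$ is not deleted before update $s_j+2^j>t$.

For the second claim, we show that $|A|<2^{k+2}$ throughout the step. If $k=m$, then $|A|\le n\le 2^m$. Otherwise, $B_0\cup\cdots\cup B_k$ had fewer than $2^{k+1}$ elements at time $s_{k+1}$. Fewer than $2^{k+1}$ steps follow, up to and including $t$. Each has level at most $k$, so it adds at most one element to this union, and the bound follows. Moreover, each iteration $j<k$ of the inner loop starts with $|A|<2^{j+1}$. We store the sets as unsorted lists and use linear time selection in Line~\ref{line:split}. The step then takes $O(\sum_{j=0}^{k}2^j)=O(2^k)$ operations.
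\end{proof}

With $p=1$ and $c=0$, each level costs at most $CT$ operations over $T$ updates. This recovers the amortized update time $O(\Gamma_u\log n)$.

\section{Reduction -- Staggered copies, worst case time}
\label{sec:worst}

We now set $p=2m+1$, which is odd and larger than $m+1$, and run {\sc Copy}$(p,c)$ for every $c\in[0:p-1]$. The numbers $pt-c$ range over $1,2,3,\ldots$, so we are dealing the positive integers to the copies like cards, $p$ of them per update. For each $j$, we avoid the copy that received the latest multiple of $2^j$, namely $pt-(pt \bmod 2^j)$. This rules out at most $m+1<p$ copies, and we query one of the others. Algorithm~\ref{algo:main} is the whole reduction.

\begin{algorithm}[!htbp]
\caption{Reduction -- Staggered copies}
\label{algo:main}
\begin{algorithmic}[1]
\For{$t=1,2,\ldots$}
\State Append update $t$ to a list that all copies read
\For{$c=0,\ldots,p-1$}
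\State Resume {\sc Copy}$(p,c)$ until it completes step $t$ or performs $3Cp$ more operations
\EndFor
\State $c_t\leftarrow$ the smallest number in $[0:p-1]\setminus\{(pt \bmod 2^j)\bmod p \;:\; j\in[0:m]\}$ \label{line:choose}
\State Until the next update, pass all queries to the instance of copy $c_t$
\EndFor
\end{algorithmic}
\end{algorithm}

A copy that has fallen behind may need to compare elements that have since been deleted. For this purpose we stamp each element with the time of its deletion when it happens. Two stamped elements are compared by their stamps, and a stamped element is younger than an unstamped one. Pausing a copy therefore does not change its computation, and Lemma~\ref{lem:copy} still applies.

The next lemma says that the recent work of copy $c_t$ fits within its budget, however far back we look.

\begin{lemma}
\label{lem:window}
For all $1\le L\le t$, steps $t-L+1,\ldots,t$ of copy $c_t$ take fewer than $3CpL$ operations in total.
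\end{lemma}

\begin{proof}
Write $c=c_t$, and suppose that one of these steps, say $s$, has level $j$. Then $2^j$ divides $ps-c$, so
\[
pt\equiv r \pmod{2^j}, \qquad\text{where } r=p(t-s)+c \text{ satisfies } 0\le r<pL .
\]
If $2^j\ge pL$, then $pt\bmod 2^j=r$. As $r\bmod p=c$, Line~\ref{line:choose} would have excluded $c$. Hence only levels $j$ with $2^j<pL$ occur among these steps.

By \eqref{eq:schedule}, at most $\lceil L/2^j\rceil$ of the steps have level $j$. By Lemma~\ref{lem:copy}, the number of operations is at most
\[
C\sum_{j\in[0:m],\ 2^j<pL} 2^j\left\lceil \frac{L}{2^j}\right\rceil
\;\le\; C\sum_{j\in[0:m],\ 2^j<pL}(L+2^j)
\;<\; C\big((m+1)L+2pL\big)\;<\;3CpL. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In one update, each of the $p$ copies performs at most $3Cp$ operations, and the remaining work takes $O(p)$ time. The worst case update time is thus $O(\Gamma_u p^2)=O(\Gamma_u\log^2 n)$.

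Say that a copy is {\em up to date} at time $s$ if it has completed step $s$ by the end of update $s$. Every copy is up to date at time $0$. Suppose that copy $c_t$ is not up to date at time $t$, and let $t-L$ be the last earlier time at which it was. Then it used its full budget in each of the last $L$ updates. So it spent $3CpL$ operations on steps $t-L+1,\ldots,t$ without completing them, which contradicts Lemma~\ref{lem:window}.

Hence copy $c_t$ is up to date at time $t$. By Lemma~\ref{lem:copy}, its instance is in a state obtained by inserting exactly the elements of $E_t$. A query is a single query to this instance, so it is answered correctly in time $\Gamma_q$.
\end{proof}

\begin{Remark}[Randomized algorithms]
Neither $c_t$ nor the order of insertions depends on the random choices of the incremental algorithm. Let every {\sc Insert} use fresh random bits. For an update sequence fixed in advance, the queried instance is then distributed as in one run on a fixed ordering of $E_t$, so the error bound per query carries over.
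\end{Remark}

\begin{Remark}[Space and preprocessing]
The reduction stores $O(\log n)$ instances with their undo records, together with the list of updates. If the incremental algorithm has a preprocessing phase, we run it once per instance. Alternatively, the instances can share one read-only preprocessed memory and keep only the cells they write in private arrays, at a constant factor per memory access.
\end{Remark}

\section{Application}
\label{sec:application}

Theorem~\ref{thm:main} can stand in for the reduction of~\cite{PR23} in their applications to submodular maximization, DFS trees and shortest paths. For sliding windows, its overhead does not grow with the length of the stream.

\begin{theorem}[Sliding window]
Every incremental algorithm with worst case update time $\Gamma_u$ and query time $\Gamma_q$ yields an algorithm for the $W\ge2$ most recent items of a stream, with query time $\Gamma_q$ and worst case time $O(\Gamma_u\log^2 W)$ per arrival.
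\end{theorem}

\begin{proof}
An arrival is at most one deletion followed by one insertion, and items leave in the order they arrived. Apply Theorem~\ref{thm:main} with $n=W$.
\end{proof}

\section{Impossibility with few copies}
\label{sec:impossible}

Our reduction changes its instances only by {\sc Insert} and undo. Among such reductions with polylogarithmic overhead, its number of instances is optimal up to a factor of $O(\log\log n)$.

\begin{theorem}
Consider a reduction for sliding windows of width $W$ that keeps $q$ instances and changes them only by {\sc Insert} and undo, with at most $w$ such calls per arrival. If after every arrival some instance holds exactly the window, then $(w+2)^q>W$. In particular, $w=\log^{O(1)}W$ forces $q=\Omega(\log W/\log\log W)$.
\end{theorem}

\begin{proof}
View each instance as a stack, and consider only arrivals after the window has filled. Call an instance {\em ready} at an arrival if it then holds exactly the window. Fix an instance and an integer $g\ge1$ with $wg<W$. We claim that any $(w+2)g$ consecutive arrivals include $g$ consecutive ones at which this instance is not ready.

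Otherwise, it is ready at some $t_0$ among the first $g$ arrivals and at some $t_1$ among the last $g$, and in between it is ready at least once every $g$ arrivals. Its height therefore never drops below $W-wg$ between $t_0$ and $t_1$, so its bottom $W-wg$ elements belong to both windows. But $t_1-t_0>wg$, so the two windows share fewer than $W-wg$ elements. This proves the claim.

If $(w+2)^q\le W$, start with $(w+2)^q$ consecutive arrivals. Apply the claim to the instances in turn, with $g=(w+2)^{q-1},\ldots,w+2,1$, each time within the interval just found. We end with an arrival at which no instance is ready, a contradiction.
\end{proof}

This bound does not cover reductions that share memory between versions, as the one in~\cite{PR23} does. Peng and Rubinstein expect that an overhead of $O(\log T\log\log T)$ is achievable, and we do not address that question here.

\begin{thebibliography}{BFPRT73}

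\bibitem[BBG+22]{BBG22}
A.~Bernstein, J.~van den Brand, M.~Probst Gutenberg, D.~Nanongkai, T.~Saranurak, A.~Sidford, and H.~Sun.
Fully-dynamic graph sparsifiers against an adaptive adversary. In {\em ICALP}, 2022.

\bibitem[BFH19]{BFH19}
A.~Bernstein, S.~Forster, and M.~Henzinger.
A deamortization approach for dynamic spanner and dynamic maximal matching. In {\em SODA}, 2019. arXiv:1810.10932.

\bibitem[BFNP24]{BFNP24}
J.~van den Brand, S.~Forster, Y.~Nazari, and A.~Polak.
On dynamic graph algorithms with predictions. In {\em SODA}, 2024. arXiv:2307.09961.

\bibitem[BFPRT73]{BFPRT73}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
Time bounds for selection. {\em Journal of Computer and System Sciences}, 7(4), 1973.

\bibitem[BNS19]{BNS19}
J.~van den Brand, D.~Nanongkai, and T.~Saranurak.
Dynamic matrix inverse: Improved algorithms and matching conditional lower bounds. In {\em FOCS}, 2019. arXiv:1905.05067.

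\bibitem[BS80]{BS80}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation. {\em Journal of Algorithms}, 1(4), 1980.

\bibitem[Cha12]{Cha12}
T.~M. Chan.
Three problems about dynamic convex hulls. {\em International Journal of Computational Geometry \& Applications}, 22(4), 2012.

\bibitem[DPW22]{DPW22}
D.~Das, M.~Probst Gutenberg, and C.~Wulff-Nilsen.
A near-optimal offline algorithm for dynamic all-pairs shortest paths in planar digraphs. In {\em SODA}, 2022. arXiv:2606.01809.

\bibitem[DS91]{DS91}
D.~Dobkin and S.~Suri.
Maintenance of geometric extrema. {\em Journal of the ACM}, 38(2), 1991.

\bibitem[Kis22]{Kis22}
P.~Kiss.
Deterministic dynamic matching in worst-case update time. In {\em ITCS}, 2022. arXiv:2108.10461.

\bibitem[LS24]{LS24}
Q.~C. Liu and V.~Srinivas.
The predicted-updates dynamic model: Offline, incremental, and decremental to fully dynamic transformations. In {\em COLT}, 2024. arXiv:2307.08890.

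\bibitem[NS17]{NS17}
D.~Nanongkai and T.~Saranurak.
Dynamic spanning forest with worst-case update time: Adaptive, Las Vegas, and $O(n^{1/2-\epsilon})$-time. In {\em STOC}, 2017.

\bibitem[PR23]{PR23}
B.~Peng and A.~Rubinstein.
Fully-dynamic-to-incremental reductions with known deletion order (e.g.\ sliding window). In {\em SOSA}, 2023. arXiv:2211.05178.

\bibitem[Smi90]{Smi90}
M.~Smid.
A worst-case algorithm for semi-online updates on decomposable problems. Technical report, Universit\"at des Saarlandes, 1990.

\end{thebibliography}

\end{document}
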